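\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{thm}[df]{Theorem}
\newtheorem{prp}[df]{Proposition}
\newtheorem{lem}[df]{Lemma}
\newtheorem{cor}[df]{Corollary}
\newtheorem{rem}[df]{Remark}
\newtheorem*{intt}{Theorem}
\newtheorem*{intc}{Corollary}
\numberwithin{equation}{section}

\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\Sys}{\mathrm{Sys}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large The exact vanishing range for the magnitude homology\\[1mm] of geodesic metric spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine all bidegrees in which a geodesic $\CAT(\kappa)$ space, $\kappa>0$, can have non-trivial magnitude homology. Put $D_\kappa=\pi/\sqrt{\kappa}$. For $n\geq2$ the group $MH^l_n$ vanishes whenever $l\leq\lceil n/3\rceil D_\kappa$, except possibly at $(n,l)=(2,D_\kappa)$ and $(4,2D_\kappa)$. These two bidegrees, and all those with $l>\lceil n/3\rceil D_\kappa$, occur for compact polyhedra of dimension at most two. For metric graphs the optimal slope is $1/2$ instead of $1/3$. We also find the exact range with no curvature hypothesis, in terms of lower bounds for the injectivity radius and for the length of non-minimizing local geodesics.
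\end{abstract}

\section{Introduction}

Magnitude is a numerical invariant of metric spaces due to Leinster (\cite{L}). It is categorified by the magnitude homology $MH^l_n(X)$ of Hepworth--Willerton and Leinster--Shulman (\cite{HW}, \cite{LS}), a family of abelian groups indexed by a degree $n$ and a length $l$.

For a geodesic space these groups reflect the failure of geodesics to be unique. Put $D_\kappa=\pi/\sqrt\kappa$ for $\kappa>0$ and $D_\kappa=\infty$ otherwise. Building on work of Kaneta--Yoshinaga (\cite{KY}), Asao proved that a geodesic $\CAT(\kappa)$ space has $MH^l_n=0$ for $0<l<D_\kappa$ (\cite[Corollary 4.6]{A}). Gomi (\cite{G}) described $MH_2$ and $MH_3$ of every geodesic space. He also computed all the groups under the assumption that distinct geodesics with the same endpoints never share an interior point. Under this assumption, which complete Riemannian manifolds satisfy, $MH^l_n$ vanishes for odd $n$, and also when $l$ is less than $n/2$ times the injectivity radius. Asao--Wakatsuki (\cite{AW}) computed the magnitude homology of geodetic metric spaces; a geodesic space is geodetic only if it is uniquely geodesic.

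Gomi's assumption fails for many graphs and polyhedra, and he leaves open how much of his description survives without it. In this article we settle the question of vanishing, allowing geodesics to branch arbitrarily. Our first result combines Corollary \ref{vanish} and Theorem \ref{sharpcat}.

\begin{intt}
Let $\kappa>0$, $n\geq1$ and $l>0$. There is a geodesic $\CAT(\kappa)$ space $X$ with $MH^l_n(X)\neq0$ if and only if
\begin{equation}\label{range}
n\geq 2\ \text{ and }\ l>\lceil n/3\rceil D_\kappa,\qquad\text{or}\qquad (n,l)\in\{(2,D_\kappa),\,(4,2D_\kappa)\}.
\end{equation}
In that case $X$ can be taken to be a compact polyhedron of dimension at most $2$.
\end{intt}

So Asao's range grows linearly with the degree, but the slope $1/2$ of the Riemannian case is not valid in general. The next result, Theorem \ref{graph}, shows that dimension two is needed to see this.

\begin{intt}
Let $D>0$, $n\geq2$ and $l>0$. There is a metric graph $X$ of girth at least $2D$ with $MH^l_n(X)\neq0$ if and only if $l\geq\lfloor n/2\rfloor D$, with strict inequality when $n$ is odd.
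\end{intt}

Here all points of the edges belong to $X$. The vertex set of a graph is a different metric space, for which the role of girth is studied in \cite{AHK}.

We then remove the curvature hypothesis. Let $\iota_X$ be the injectivity radius, and let $l_X$ be the infimum of the lengths of local geodesics which are not geodesics. For $0\leq\lambda\leq\iota$ and $n\geq2$, put
\begin{equation}\label{theta}
\begin{gathered}
w(2)=w(3)=\iota,\qquad w(m)=2\iota+(\lfloor m/2\rfloor-2)\lambda\quad(m\geq4),\\
\theta_n(\iota,\lambda)=\min\{w(n_1)+\dots+w(n_k)\mid n_1+\dots+n_k=n,\ n_j\geq2\}.
\end{gathered}
\end{equation}
Theorems \ref{main} and \ref{sharp} give the following.

\begin{intt}
Let $0<\iota<\infty$, $0\leq\lambda\leq\iota$, $n\geq1$ and $l>0$. There is a geodesic space $X$ with $\iota_X\geq\iota$, $l_X\geq\lambda$ and $MH^l_n(X)\neq0$ if and only if
\begin{equation}\label{range2}
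n\geq2\ \text{ and }\ l>\theta_n(\iota,\lambda),\qquad\text{or}\qquad(n,l)\in\{(2,\iota),\,(4,2\iota)\}.
\end{equation}
In that case $X$ can be taken to be compact.
\end{intt}

At one extreme, $\theta_n(\iota,\iota)=\lceil n/3\rceil\iota$. At the other, $\theta_n(\iota,0)=2\iota$ for all $n\geq4$, so the injectivity radius alone gives no range that grows with $n$. For spaces with only a local curvature bound, Corollary \ref{local} strengthens \cite[Corollary 6.5]{A} as follows.

\begin{intc}
Let $X$ be a cocompact proper geodesic space of curvature $\leq\kappa$ which is not $\CAT(\kappa)$, and let $D=\Sys(X)/2$. Then $MH^l_n(X)=0$ for $0<l<\lceil n/3\rceil D$, and $MH^{kD}_{2k}(X)\neq0$ for every $k\geq1$.
\end{intc}

To prove vanishing, we place a given cycle on a finite family of broken geodesics and filter by a lexicographic order on that family. This device comes from the lexicographic discrete Morse theory of Babson--Hersh (\cite{BaH}), which Hersh--Welker (\cite{HeW}) used for degree bounds on Tor groups. The graded pieces are computed by the recursion that defines Anick's chains (\cite{An}); related recursions appear in magnitude homology in \cite{Gu} and \cite{AW}. The geometric input is that failing to minimize length is an open condition. It forces each locally geodesic piece of a contributing path to begin and to end with a non-unique geodesic.

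Sections 2 and 3 collect what we need on metric geometry and on magnitude homology. Section 4 proves the vanishing theorems. Section 5 constructs classes from closed geodesics and proves optimality for graphs and $\CAT(\kappa)$ spaces. Section 6 proves optimality in the general case.

\section{Preliminaries on metric geometry}

Our reference for this section is \cite{BH}. A \emph{geodesic} in $(X,d)$ is an isometric embedding of a compact interval, and $X$ is \emph{geodesic} if any two points are joined by one. A \emph{local geodesic} is a path which is a geodesic near each parameter. A \emph{broken geodesic} is a finite concatenation of geodesics. A subset of a geodesic space is \emph{convex} if it contains every geodesic between any two of its points.

\begin{df}
For a geodesic space $X$, the \emph{injectivity radius} $\iota_X$ is the supremum of those $r$ for which geodesics of length $<r$ are determined by their endpoints. Following \cite{A}, we write $l_X\in[0,\infty]$ for the infimum of the lengths of local geodesics that are not geodesics. A \emph{closed geodesic} is an isometrically embedded circle, and $\Sys(X)$ is the infimum of the lengths of closed geodesics.
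\end{df}

A broken geodesic $\gamma$ fails to be a geodesic on $[s,t]$ exactly when $d(\gamma(s),\gamma(t))<t-s$. This is an open condition on $(s,t)$. In particular, a local geodesic that is not a geodesic has length strictly greater than $l_X$.

Recall that $X$ is $\CAT(\kappa)$ if its geodesic triangles of perimeter $<2D_\kappa$ are no thicker than their comparison triangles in the model plane of curvature $\kappa$. It has \emph{curvature $\leq\kappa$} if each point is the centre of a $\CAT(\kappa)$ ball. Both conditions are preserved when $\kappa$ increases, and a Riemannian manifold of sectional curvature $\leq\kappa$ has curvature $\leq\kappa$. We use the following standard results.

\begin{prp}[\cite{BH} Proposition II.1.4]\label{catinj}
A geodesic $\CAT(\kappa)$ space $X$ satisfies $\iota_X\geq D_\kappa$ and $l_X\geq D_\kappa$.
\end{prp}

\begin{prp}[\cite{BH} Proposition II.4.16]\label{gromov}
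Let $X$ be a cocompact proper geodesic space of curvature $\leq\kappa$. If $X$ is not $\CAT(\kappa)$, then it contains a closed geodesic of length $\Sys(X)=2\iota_X<2D_\kappa$. In particular, $\iota_X\geq D_\kappa$ implies that $X$ is $\CAT(\kappa)$.
\end{prp}

\begin{prp}[\cite{BH} Theorem II.11.1]\label{glue}
The space obtained by gluing two $\CAT(\kappa)$ spaces along isometric complete convex subsets is $\CAT(\kappa)$.
\end{prp}

Both spaces are convex in such a gluing, because a geodesic can leave and re-enter one of them only through the common convex subset.

Products carry the metric $(d_X^2+d_Y^2)^{1/2}$. A \emph{metric graph} is a connected locally finite graph whose edge lengths have a positive lower bound, with its path metric. Its \emph{girth} is the infimum of the lengths of its cycles.

\begin{lem}\label{basic}
\begin{itemize}
\item[(1)] For geodesic spaces $X$ and $Y$, we have $\iota_{X\times Y}\geq\min(\iota_X,\iota_Y)$ and $l_{X\times Y}\geq\min(l_X,l_Y)$. The slices $X\times\{y\}$ and $\{x\}\times Y$ are convex.
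\item[(2)] A metric graph $X$ of girth at least $2D$ satisfies $\iota_X\geq D$ and $l_X\geq D$.
\end{itemize}
\end{lem}

\begin{proof}
A unit speed path in $X\times Y$ is a geodesic if and only if its components are linearly reparametrized geodesics (\cite[Proposition I.5.3]{BH}). The components of a local geodesic have locally constant, hence constant, speeds $\leq1$. This gives (1). Local geodesics in a graph are the paths without backtracking. The union of two distinct such paths with the same endpoints contains a cycle, which gives (2).
\end{proof}

\section{Preliminaries on magnitude homology}

\begin{df}
An \emph{$n$-chain} of $X$ is a tuple $(x_0,\dots,x_n)$ with $x_{i-1}\neq x_i$ for all $i$. Its \emph{length} is $\sum_i d(x_{i-1},x_i)$. For $0<i<n$, the point $x_i$ is \emph{smooth} if $d(x_{i-1},x_{i+1})=d(x_{i-1},x_i)+d(x_i,x_{i+1})$. Let $MC^l_n(X)$ be the free abelian group on the $n$-chains of length $l$. Put $\partial=\sum_{i=1}^{n-1}(-1)^i\partial^i$, where $\partial^i$ deletes $x_i$ if it is smooth and is zero otherwise. The homology of this complex is the \emph{magnitude homology} $MH^l_n(X)$.
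\end{df}

The complex is the direct sum of the subcomplexes $MC^l_*(a,b)$ spanned by the chains with $x_0=a$ and $x_n=b$. For $a\neq b$, the \emph{interval poset} $I(a,b)$ consists of the points $x\neq a,b$ with $d(a,x)+d(x,b)=d(a,b)$. It is ordered by setting $x\leq y$ if $d(a,x)+d(x,y)=d(a,y)$. Forgetting the endpoints of a chain gives the isomorphism of Kaneta--Yoshinaga (\cite{KY})
\begin{equation}\label{ky}
MH^{d(a,b)}_n(a,b)\cong\widetilde H_{n-2}(I(a,b)),
\end{equation}
whose right side is the reduced homology of the order complex.

We call a cycle \emph{essential} if its homology class has infinite order. For chains $x=(x_0,\dots,x_n)$ and $y=(y_0,\dots,y_m)$ with $x_n=y_0$, put $x*y=(x_0,\dots,x_n,y_1,\dots,y_m)$, and call $x_n$ the \emph{junction}. We extend $*$ bilinearly. Tuples with an entry such as $x-x'$ are also expanded linearly.

\begin{lem}\label{concat}
Let $X$ be a geodesic space.
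\begin{itemize}
\item[(1)] An essential cycle of a convex subset $Y\subset X$ is essential in $X$.
\item[(2)] Let $z_j\in MC^{l_j}_{n_j}(a_{j-1},a_j)$, $1\leq j\leq k$, be essential cycles of positive degree. Suppose that the junction of $x*y$ is not smooth whenever $x$ occurs in $z_j$ and $y$ occurs in $z_{j+1}$. Then $z_1*\dots*z_k$ is an essential cycle.
\end{itemize}
\end{lem}

\begin{proof}
(1) A smooth point between two points of $Y$ lies in $Y$. So the chains not contained in $Y$ span a subcomplex, which is a complement to $MC^l_*(Y)$.

(2) If the junction is not smooth and $x$ has degree $n$, then $\partial(x*y)=\partial x*y+(-1)^nx*\partial y$. Hence $z=z_1*\dots*z_k$ is a cycle. Choose $\mathbb{Q}$-valued cocycles $\varphi_j$ with $\varphi_j(z_j)=1$. Hepworth's product (\cite{H})
\[
(\varphi\cdot\psi)(x_0,\dots,x_{n+m})=\varphi(x_0,\dots,x_n)\,\psi(x_n,\dots,x_{n+m})
\]
satisfies the Leibniz rule. Thus $\varphi_1\cdots\varphi_k$ is a cocycle, and its value on $z$ is $1$.
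\end{proof}

We will compare the magnitude complex with the following simpler complexes.

\begin{df}
Let $\A$ be a family of non-degenerate closed subintervals of $[\alpha,\beta]$ which is closed under passing to such subintervals. Call its members \emph{allowed}, and the other non-degenerate closed subintervals \emph{forbidden}. A partition $\alpha=t_0<\dots<t_n=\beta$ is \emph{allowed} if all its steps $[t_{i-1},t_i]$ are. The \emph{partition complex} $K(\A)$ is free in degree $n$ on the allowed partitions with $n$ steps. Its boundary is $\sum_{i=1}^{n-1}(-1)^i\partial^i$, where $\partial^i$ deletes $t_i$ if $[t_{i-1},t_{i+1}]$ is allowed and is zero otherwise.

A \emph{grid} is the set $T$ of points of an allowed partition, and $K_T\subset K(\A)$ is the subcomplex of partitions contained in $T$. Let $r_0=\alpha$, let $r_1$ be the next point of $T$, and put
\[
r_{i+1}=\min\{t\in T\mid t>r_{i-1},\ [r_{i-1},t]\text{ is forbidden}\}\qquad(i\geq1).
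\]
We say that $T$ is \emph{critical of degree $m$} if $r_0,\dots,r_m$ are defined and form an allowed partition of $[\alpha,\beta]$.
\end{df}

Any finite subset of $[\alpha,\beta]$ containing a grid is a grid, so $K(\A)$ is the directed union of the $K_T$. Part (1) of the next lemma is a form of Anick's calculation for monomial algebras (\cite{An}).

\begin{lem}\label{anick}
\begin{itemize}
\item[(1)] If $T$ is critical of degree $m$, then $H_*(K_T)$ is $\Z$, concentrated in degree $m$ and generated by $(r_0,\dots,r_m)$. If $T$ is not critical, then $H_*(K_T)=0$.
\item[(2)] Let $T$ be critical of degree $m$. Let $(t_0,\dots,t_m)$ be an allowed partition in $T$ such that $[t_{i-1},t_{i+1}]$ is forbidden and $r_i\leq t_i<r_{i+1}$ for $0<i<m$. Then $(t_0,\dots,t_m)$ also generates $H_m(K_T)$.
\end{itemize}
\end{lem}

\begin{proof}
(1) For an allowed interval $[p,q]$ with $p,q\in T$, let $K(p,q)$ be the complex of allowed partitions $(p,t_1,\dots,\beta)$ of $[p,\beta]$ in $T$ with $t_1\geq q$. Thus $K_T=K(r_0,r_1)$. If $q=\beta$, then $K(p,q)$ is $\Z$ in degree $1$.

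Suppose $q<\beta$. Let $r>q$ be the least point of $T$ with $[p,r]$ forbidden, and put $r=\infty$ if there is none. The partitions $(p,q,t,\dots)$ with $t\geq r$ span a subcomplex $K'$. The quotient $K(p,q)/K'$ has as a basis the partitions $(p,t,\dots)$ and $(p,q,t,\dots)$ with $q<t<r$. Up to signs, it is the mapping cone of the isomorphism that deletes $q$, so it is acyclic. If $r=\infty$ or $[q,r]$ is forbidden, then $K'=0$. Otherwise, forgetting $p$ identifies $K'$ with $K(q,r)$ shifted up by one degree. Iterating from $K(r_0,r_1)$ proves (1).

(2) Put $c_i=(r_0,\dots,r_i,t_{i+1},\dots,t_m)$ for $0\leq i<m$. These partitions are allowed, since $t_{i+1}<r_{i+2}$ for $i\leq m-2$ and $t_m=r_m$. Let $0<i<m$. If $r_i=t_i$, then $c_{i-1}=c_i$. If $r_i<t_i$, then only $r_i$ and $t_i$ can be deleted from the allowed partition $(r_0,\dots,r_i,t_i,\dots,t_m)$, so its boundary is $\pm(c_{i-1}-c_i)$. Hence $c_0$ is homologous to $c_{m-1}=(r_0,\dots,r_m)$.
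\end{proof}

\section{Magnitude homology of spaces with positive injectivity radius}

In this section, we prove the vanishing theorems. Let $X$ be a geodesic space with $\iota_X>0$. Fix $l>0$ and a cycle $z\in MC^l_n(a,b)$ which is not a boundary.

A broken geodesic $\gamma\colon[0,l]\to X$ \emph{carries} a chain $(x_0,\dots,x_m)$ of length $l$ if $\gamma(t_i)=x_i$ for all $i$, where $t_i$ is the length of $(x_0,\dots,x_i)$. The chains carried by $\gamma$ correspond bijectively to the partitions of $[0,l]$ on each of whose steps $\gamma$ is a geodesic.

Choose a finite set $S$ of broken geodesics from $a$ to $b$ such that each chain occurring in $z$ is carried by a member of $S$. Divide $[0,l]$ into intervals of length $<\iota_X$ on which all members of $S$ are geodesics. On such an interval, the set where two members agree is closed and connected, by uniqueness of short geodesics. Subdividing at the endpoints of these sets, we obtain a partition $0=s_0<\dots<s_N=l$. We call its steps \emph{blocks}. They have the following property.
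\begin{itemize}
\item[$(*)$] On each block every member is a geodesic, and two members either coincide or differ at every interior point.
\end{itemize}
Let $\Gamma\supset S$ be the finite set of paths which agree on each block with some member of $S$. It also satisfies $(*)$. Moreover, it is closed under splicing: if $\gamma,\gamma'\in\Gamma$ agree at $s$ and at $t$, then the path equal to $\gamma'$ on $[s,t]$ and to $\gamma$ elsewhere belongs to $\Gamma$. Indeed, if $s$ or $t$ is interior to a block, then $\gamma=\gamma'$ on that block.

For each $j$ and each restriction $\sigma$ of a member of $\Gamma$ to $[0,s_{j-1}]$, choose a total order on the set of \emph{continuations}
\[
\{\gamma|_{[s_{j-1},s_j]}\mid\gamma\in\Gamma,\ \gamma|_{[0,s_{j-1}]}=\sigma\}.
\]
Comparing two paths on the first block where they differ gives a total order on $\Gamma$.

\begin{df}
An interval $[s,t]$ is \emph{reducible} for $\gamma\in\Gamma$ if some $\gamma'<\gamma$ in $\Gamma$ agrees with $\gamma$ outside $(s,t)$. Let $\A_\gamma$ be the family of intervals on which $\gamma$ is a geodesic and which are not reducible for $\gamma$.
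\end{df}

This family is closed under passing to subintervals. If $\gamma$ is a geodesic on a reducible interval $[s,t]$, then $\gamma'|_{[s,t]}$ is a second geodesic with the same endpoints, so
\begin{equation}\label{long}
t-s\geq\iota_X.
\end{equation}
In particular, every block is allowed.

\begin{lem}\label{filter}
There is $\gamma\in\Gamma$ with $H_n(K(\A_\gamma))\neq0$.
\end{lem}

\begin{proof}
A non-zero face of a chain carried by a path is carried by the same path. Hence the chains carried by members of $\Gamma$ span a subcomplex $C$, and those carried by members $\leq\gamma$ form a finite filtration of $C$. Since $z\in C$, we have $H_n(C)\neq0$, so some graded piece has non-zero $n$-th homology. The piece belonging to $\gamma$ is free on the chains whose least carrier is $\gamma$. To identify it with $K(\A_\gamma)$, it suffices to show that a chain carried by $\gamma$ has a smaller carrier exactly when one of its steps $[t_{i-1},t_i]$ is reducible.

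A reducible step gives a smaller carrier by definition. Conversely, let $\gamma'<\gamma$ be a carrier, and let $B$ be the first block on which $\gamma'$ and $\gamma$ differ. By $(*)$ no $t_i$ is interior to $B$, so $B\subset[t_{i-1},t_i]$ for some $i$. The path equal to $\gamma'$ on this step and to $\gamma$ elsewhere lies in $\Gamma$. It first differs from $\gamma$ on $B$, where it equals $\gamma'$. It is therefore smaller than $\gamma$, and the step is reducible.
\end{proof}

A \emph{corner} of $\gamma$ is a parameter in $(0,l)$ having no neighbourhood on which $\gamma$ is a geodesic. All corners are among the $s_j$. They cut $[0,l]$ into intervals $J_1,\dots,J_k$ on which $\gamma$ is a local geodesic.

\begin{prp}\label{key}
Suppose $H_n(K(\A_\gamma))\neq0$. Then $n=n_1+\dots+n_k$ with all $n_j\geq2$, and each $J_j=[\alpha,\beta]$ has a partition $(r_0,\dots,r_m)$ with $m=n_j$ such that the following hold.
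\begin{itemize}
\item[(i)] $r_2-r_0\geq\iota_X$ and $r_m-r_{m-2}\geq\iota_X$.
\item[(ii)] For $0<i<m$, either $r_{i+1}-r_{i-1}\geq\iota_X$ or $r_{i+1}-r_{i-1}>l_X$.
\item[(iii)] Some $\gamma'<\gamma$ first differs from $\gamma$ on the block beginning at $\alpha$.
\end{itemize}
\end{prp}

\begin{proof}
Take a cycle representing a non-zero class, and a grid $T_0$ containing its partitions and all the $s_j$. Choose $\eps>0$ less than half the smallest gap of $T_0$. By openness, we may also require that if $s<t$ lie in $T_0$ and $\gamma$ is not a geodesic on $[s,t]$, then it is not a geodesic on $[s+\eps,t-\eps]$. For $J_j=[\alpha,\beta]$ put
\[
T_j=(T_0\cap J_j)\cup\{\alpha+\eps,\ \beta-\eps\}.
\]
This set has the following property.
\begin{itemize}
\item[$(**)$] If $s<t$ lie in $T_j$ and $\gamma$ is not a geodesic on $[s,t]$, then it is not a geodesic on $[s,t]\cap[\alpha+\eps,\beta-\eps]$.
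\end{itemize}
To see this, note that $s\neq\beta-\eps$ and $t\neq\alpha+\eps$, since $\gamma$ is a geodesic on blocks. Replace $s$ by $\alpha$ if $s=\alpha+\eps$, replace $t$ by $\beta$ if $t=\beta-\eps$, and apply the condition on $\eps$ to the resulting pair in $T_0$.

Let $T=\bigcup_jT_j$, so that $H_n(K_T)\neq0$. Every allowed partition contains all the corners, and a corner can never be deleted. Hence $K_T=K_{T_1}\otimes\dots\otimes K_{T_k}$, where the $j$-th factor is formed from the allowed subintervals of $J_j$. By Lemma \ref{anick} and the K\"unneth formula, each $T_j$ is critical of some degree $n_j$, and $\sum n_j=n$. Let $(r_0,\dots,r_m)$ be the corresponding partition of $J_j$. Since $r_1=\alpha+\eps<\beta$, we have $m\geq2$.

Each $[r_{i-1},r_{i+1}]$ is forbidden. If $\gamma$ is a geodesic there, then \eqref{long} applies. Otherwise the interval is longer than $l_X$, because $\gamma|_{J_j}$ is a local geodesic. This proves (ii).

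The interval $[r_1,r_2]=[\alpha+\eps,r_2]$ is allowed. So is $[r_{m-2},\beta-\eps]$, by the minimality in the definition of $r_m=\beta$. By $(**)$, the path $\gamma$ is a geodesic on $[r_0,r_2]$ and on $[r_{m-2},r_m]$. These two forbidden intervals are therefore reducible, and \eqref{long} gives (i).

Finally, take $\gamma'<\gamma$ agreeing with $\gamma$ outside $(r_0,r_2)$. Since $[r_1,r_2]$ is not reducible, the two paths differ somewhere in $(\alpha,\alpha+\eps]$. This gives (iii).
\end{proof}

\begin{thm}\label{main}
Let $0<\iota<\infty$ and $0\leq\lambda\leq\iota$. Let $X$ be a geodesic space with $\iota_X\geq\iota$ and $l_X\geq\lambda$. If $l>0$ and $MH^l_n(X)\neq0$, then $(n,l)$ satisfies \eqref{range2}.
\end{thm}

\begin{proof}
Apply Lemma \ref{filter} and Proposition \ref{key}. In particular $n\geq2$. We claim that
\begin{equation}\label{piece}
|J_j|\geq w(n_j),\quad\text{with equality only if $n_j$ is even and $|J_j|=n_j\iota/2$.}
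\end{equation}
Put $m=n_j$ and $q=\lfloor m/2\rfloor$. For $m=2,3$ the claim follows from (i). For $m\geq4$, consider the $q$ non-overlapping intervals
\[
[r_0,r_2],\ [r_2,r_4],\ \dots,\ [r_{2q-4},r_{2q-2}]\quad\text{and}\quad[r_{m-2},r_m].
\]
The first and the last have length $\geq\iota$. Each of the others has length $\geq\iota$ or $>\lambda$. Hence $|J_j|\geq w(m)$. In the case of equality the intervals cover $J_j$, so $m$ is even, and each of them has length exactly $\iota$. This proves \eqref{piece}.

Summing over $j$ gives $l\geq\theta_n(\iota,\lambda)$, with equality only if $n$ is even and $l=n\iota/2$. Every $n\geq2$ is a sum of $\lceil n/3\rceil$ terms equal to $2$ or $3$, so
\begin{equation}\label{upper}
\theta_n(\iota,\lambda)\leq\lceil n/3\rceil\iota.
\end{equation}
Since $\lceil n/3\rceil<n/2$ for $n>4$, the equality $l=\theta_n(\iota,\lambda)$ can hold only at $(2,\iota)$ and $(4,2\iota)$.
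\end{proof}

\begin{cor}\label{vanish}
Let $X$ be a geodesic $\CAT(\kappa)$ space with $\kappa>0$, and let $l>0$. Then $MH^l_n(X)=0$ unless $(n,l)$ satisfies \eqref{range}.
\end{cor}

\begin{proof}
By Proposition \ref{catinj} we may take $\iota=\lambda=D_\kappa$. Then $w(m)=\lfloor m/2\rfloor\iota\geq\lceil m/3\rceil\iota$ for all $m\geq2$. Together with \eqref{upper}, this gives $\theta_n(\iota,\iota)=\lceil n/3\rceil\iota$.
\end{proof}

\begin{cor}\label{short}
Let $X$ be a geodesic space and $0<l<2\iota_X$. Then $MH^l_n(X)$ is isomorphic to $\bigoplus_{d(a,b)=l}\widetilde H_{n-2}(I(a,b))$ for $n=2,3$, and is zero in all other degrees.
\end{cor}

\begin{proof}
The formula in degrees $2$ and $3$ holds for all $l>0$ and is due to Gomi (\cite[Section 1]{G}). The vanishing is Theorem \ref{main} with $\lambda=0$.
\end{proof}

For graphs, a suitable choice of the order on $\Gamma$ rules out corners.

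\begin{prp}\label{graphvanish}
Let $X$ be a metric graph of girth at least $2D>0$. If $l>0$ and $MH^l_n(X)\neq0$, then $l\geq\lfloor n/2\rfloor D$, with strict inequality for odd $n$.
\end{prp}

\begin{proof}
A path $\gamma\in\Gamma$ has a corner at $s_j$ exactly when $\gamma(s_j+t)=\gamma(s_j-t)$ for all small $t>0$. By $(*)$, at most one continuation of a given initial part creates a corner. We choose the orders so that this continuation, when it exists, is the least one. Then (iii) of Proposition \ref{key} cannot hold at a corner $\alpha$, so $k=1$. By Lemma \ref{basic} (2), we may apply \eqref{piece} with $\iota=\lambda=D$, and the statement follows.
\end{proof}

\section{Classes represented by shortest closed geodesics}

In this section, we construct essential cycles and show that Corollary \ref{vanish} and Proposition \ref{graphvanish} are optimal in every degree.

\begin{prp}\label{bigon}
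Let $X$ be a geodesic space with $0<D=\iota_X<\infty$. Let $\sigma_1,\sigma_2$ be distinct geodesics of length $D$ from $p$ to $q$. For $0<\tau<D$ put
\[
c^+(\tau)=(p,\ \sigma_1(\tau)-\sigma_2(\tau),\ q),\qquad c^-(\tau)=(q,\ \sigma_1(D-\tau)-\sigma_2(D-\tau),\ p).
\]
If $0<\tau_1<\dots<\tau_k<D$, then the alternating concatenation $c^+(\tau_1)*c^-(\tau_2)*c^+(\tau_3)*\cdots$ with $k$ factors is an essential cycle in $MC^{kD}_{2k}(X)$.
\end{prp}

\begin{proof}
Let $x$ be an interior point of $\sigma_1$. The geodesics from $p$ to $x$ and from $x$ to $q$ are unique. Hence $x$ does not lie on $\sigma_2$, and every element of $I(p,q)$ comparable with $x$ lies on $\sigma_1$. So the interiors of $\sigma_1$ and $\sigma_2$ lie in different components of $I(p,q)$. By \eqref{ky} the cycle $c^+(\tau)$ is essential, and by symmetry so is $c^-(\tau)$.

The two neighbours of the $i$-th junction lie on a closed curve of length $2D$, so their distance is at most $D$. The two steps at this junction have total length $D-\tau_i+\tau_{i+1}>D$. Thus no junction is smooth, and Lemma \ref{concat} applies.
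\end{proof}

\begin{cor}\label{local}
Let $X$ be a cocompact proper geodesic space of curvature $\leq\kappa$ which is not $\CAT(\kappa)$, and let $D=\Sys(X)/2$. For $l>0$, the group $MH^l_n(X)$ vanishes unless \eqref{range} holds with $D$ in place of $D_\kappa$. Moreover, $MH^{kD}_{2k}(X)\neq0$ for all $k\geq1$.
\end{cor}

\begin{proof}
By Proposition \ref{gromov}, we have $0<D=\iota_X<D_\kappa$, and there is a closed geodesic of length $2D$. Proposition \ref{bigon} applies to its two halves. Choose $\kappa'>\kappa$ with $D_{\kappa'}=D$. Then $X$ has curvature $\leq\kappa'$, so it is $\CAT(\kappa')$ by Proposition \ref{gromov}. Now use Corollary \ref{vanish}.
\end{proof}

\begin{rem}
The non-vanishing of $MH_2$ is asserted in \cite[Theorem 5.3]{A} for any metric space containing a closed geodesic. We do not use that statement, and it needs some restriction such as the one in Proposition \ref{bigon}. Indeed, every circle embeds isometrically in $\ell^\infty$. In a normed space each $I(a,b)$ is connected, because $x\leq(x+b)/2\geq(a+b)/2$ for all $x\in I(a,b)$. Hence $MH^l_2(\ell^\infty)=0$ by Gomi's formula quoted in Corollary \ref{short}.
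\end{rem}

For odd degrees we use the Hasse diagram of a poset, as in \cite{KY}, but with unequal edge lengths. For $0<\eps\leq D/2$, let $G=G(D,\eps)$ be the metric graph with vertices $a,u_1,u_2,v_1,v_2,b$ and the following edges, for $i,j\in\{1,2\}$:
\[
au_i\ \text{ of length }\eps,\qquad u_iv_j\ \text{ of length }D-\eps,\qquad v_jb\ \text{ of length }\eps.
\]

\begin{lem}\label{G}
The graph $G$ has girth $2D$. For every $k\geq1$ it has essential cycles of bidegrees $(n,l)=(2k,kD)$ and $(2k+1,kD+\eps)$.
\end{lem}

\begin{proof}
A cycle of the graph uses either all four edges $u_iv_j$, or exactly two of them and at least two other edges. So its length is at least $2D$, and this value is attained by $bv_1u_1v_2b$. By Lemma \ref{basic} (2), the paths $\sigma_j=bv_ju_1$ are geodesics and $\iota_G=D$. Proposition \ref{bigon} with $(p,q)=(b,u_1)$ gives the even degrees.

The geodesics from $a$ to $b$ are the four paths $au_iv_jb$, of length $D+\eps$. Send $u_i$ and the interiors of the edges $au_i$, $u_iv_1$, $u_iv_2$ to $u_i$. Send $v_j$ and the interior of $v_jb$ to $v_j$. This is an order-preserving retraction of $I(a,b)$ onto $\{u_1,u_2,v_1,v_2\}$, whose order complex is a circle. By \eqref{ky}, the cycle
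\[
z=(a,\ u_1-u_2,\ v_1-v_2,\ b)
\]
is essential. Now take $D-\eps<\tau_1<\dots<\tau_{k-1}<D$ and form $z*c^+(\tau_1)*c^-(\tau_2)*\cdots$ with $k$ factors. The neighbours of the first junction lie on $bv_1u_1v_2b$, and the two steps there have total length $\eps+\tau_1>D$. So this junction is not smooth. The others were treated in Proposition \ref{bigon}, and Lemma \ref{concat} applies.
\end{proof}

Multiplying a metric by a factor $\geq1$ preserves lower bounds on $\iota_X$, $l_X$ and the girth. It also preserves the $\CAT(\kappa)$ condition for $\kappa>0$. So to realize every length above a threshold, it suffices to realize lengths arbitrarily close to it. Proposition \ref{graphvanish} and Lemma \ref{G} therefore give the following.

\begin{thm}\label{graph}
Let $D>0$, $n\geq2$ and $l>0$. There is a metric graph $X$ of girth at least $2D$ with $MH^l_n(X)\neq0$ if and only if $l\geq\lfloor n/2\rfloor D$, with strict inequality when $n$ is odd. \qed
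\end{thm}

In dimension two, several cycles of degree $3$ can be joined at right angles. This is the source of the slope $1/3$.

\begin{thm}\label{sharpcat}
Let $\kappa>0$ and let $(n,l)$ satisfy \eqref{range}. Then there is a compact geodesic $\CAT(\kappa)$ polyhedron $X$ of dimension at most $2$ such that $MH^l_n(X)$ has an element of infinite order.
\end{thm}

\begin{proof}
Write $n=n_1+\dots+n_k$ with $k=\lceil n/3\rceil$ and $n_j\in\{2,3\}$. Let $G_j$ be a copy of $G(D_\kappa,\eps)$. Let $z_j$ be the essential cycle of degree $n_j$ in $G_j$ given by Lemma \ref{G}, running from $p_j$ to $q_j$, say. The spaces $G_j$ and $G_j\times G_{j+1}$ are compact and of curvature $\leq0$, being locally trees or products of trees. They are $\CAT(\kappa)$ by Lemma \ref{basic} and Proposition \ref{gromov}.

If $k=1$, put $X=G_1$. Otherwise, form $X$ from the products $G_j\times G_{j+1}$, $1\leq j<k$, by identifying
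\[
\{q_{j-1}\}\times G_j\subset G_{j-1}\times G_j\quad\text{with}\quad G_j\times\{p_{j+1}\}\subset G_j\times G_{j+1}\qquad(1<j<k).
\]
We regard $G_j$ as this slice, and also put $G_1=G_1\times\{p_2\}$ and $G_k=\{q_{k-1}\}\times G_k$. Applying Proposition \ref{glue} repeatedly, we see that $X$ is $\CAT(\kappa)$ and that each $G_j$ is convex in $X$.

The subspaces $G_j$ and $G_{j+1}$ meet at $(q_j,p_{j+1})$. Points of $G_j$ and $G_{j+1}$ at distances $s,t>0$ from this point are at distance $\sqrt{s^2+t^2}<s+t$ from each other. By Lemma \ref{concat}, $z_1*\dots*z_k$ is an essential cycle of degree $n$. Its length is at most $k(D_\kappa+\eps)$, and it is exactly $kD_\kappa$ if $n=2$ or $4$. Taking $\eps$ small and rescaling completes the proof.
\end{proof}

\section{Magnitude homology of spaces with short non-minimizing local geodesics}

In this section, we show that Theorem \ref{main} is optimal for all $\iota$ and $\lambda$. The remaining task is to realize the weight $w(m)$ when $\lambda<\iota$. We begin with a space in which a local geodesic stops minimizing although all geodesics are unique.

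\begin{lem}\label{Y}
For every $M>\pi$ there are a compact uniquely geodesic space $Y$ of curvature $\leq1$ and an injective local geodesic $e\colon[0,M]\to Y$ which is not a geodesic on any interval of length $>\pi$.
\end{lem}

\begin{proof}
Give $\R^2$ the complete Riemannian metric $dx^2/(1+y^2)+dy^2$. Its curvature is $(1-2y^2)/(1+y^2)^2\leq1$. Each unit speed Riemannian geodesic satisfies
\[
\dot x=\nu(1+y^2),\qquad\ddot y=-\nu^2y,\qquad\dot y^2+\nu^2(1+y^2)=1
\]
for a constant $\nu$. The map $(x,y)\mapsto(x,|y|)$ preserves lengths, so $H=\{y\geq0\}$ is a geodesic space with the induced metric.

We claim that $H$ is uniquely geodesic. Consider a solution in $H$, defined on $[0,L]$, with given distinct endpoints. By symmetry we may assume $\Delta=x(L)-x(0)\geq0$. If $\Delta=0$, then $\nu=0$ and the path is the vertical segment. So let $\Delta>0$, which means $\nu>0$.

Suppose first that $y(0)$ and $y(L)$ are not both zero. Since $y\geq0$, we have $\nu L<\pi$ and
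\[
y(t)=y(0)\frac{\sin\nu(L-t)}{\sin\nu L}+y(L)\frac{\sin\nu t}{\sin\nu L}.
\]
For $0<t<L$ both quotients increase with $\nu\in(0,\pi/L)$, because $u\cot u$ decreases on $(0,\pi)$. Hence $\Delta=\nu\int_0^L(1+y^2)\,dt$ is strictly increasing in $\nu$. So the endpoints and $L$ determine the solution, and the minimizing one is unique.

Suppose next that $y(0)=y(L)=0$. Then either $y\equiv0$ and $L=\Delta$, or $y=A\sin\nu t$ with $A>0$ and $\nu L=\pi$. In the second case
\[
L=\pi\sqrt{1+A^2}<\pi(1+A^2/2)=\Delta.
\]
Such an arch exists exactly when $\Delta>\pi$, and it is then unique. This proves the claim. It also shows that $e(s)=(s,0)$ is a geodesic precisely on the intervals of length $\leq\pi$.

Let $Y$ be the compact region between $e([0,M])$ and the arch from $e(0)$ to $e(M)$. A geodesic of $H$ that left $Y$ and returned would give a second geodesic between two points of the arch. Hence $Y$ is convex in $H$. Its small balls are convex subsets of $\CAT(1)$ balls of the plane, so $Y$ has curvature $\leq1$.
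\end{proof}

\begin{prp}\label{big}
Let $0<\lambda<\iota$, $m\geq7$ and $\delta>0$. There is a compact geodesic space $X$ with $\iota_X\geq\iota$ and $l_X\geq\lambda$ which has an essential cycle of degree $m$ and length less than $w(m)+\delta$.
\end{prp}

\begin{proof}
After rescaling we may assume $\lambda=\pi$. Fix $0<\eta<\min(\pi/10,\delta/3)$, and put
\[
M=(\lfloor m/2\rfloor-2)\pi+\begin{cases}\eta&(m\text{ even}),\\3\eta&(m\text{ odd}).\end{cases}
\]
Then $M>\pi$ and $M+2\iota<w(m)+\delta$.

\smallskip\noindent\emph{Step 1: the space.}
Take $Y$ and $e$ from Lemma \ref{Y}. Add two points $a,b$ and six arcs, each of length $\iota$. Two parallel arcs join $a$ to $e(0)$, and a third joins $a$ to $e(4\eta)$. Two parallel arcs join $b$ to $e(M)$, and a third joins $b$ to $e(M-4\eta)$. Let $X$ be the result, with its path metric. It is compact, and it has curvature $\leq1$ by Proposition \ref{glue}.

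Two distinct geodesics with the same endpoints contain subsegments with common endpoints that form a simple closed curve. This curve is not contained in the uniquely geodesic space $Y$. It therefore passes through $a$ or $b$ and contains two whole arcs. Hence $\iota_X\geq\iota>\pi$. By Propositions \ref{gromov} and \ref{catinj}, $X$ is $\CAT(1)$ and $l_X\geq\pi$.

\smallskip\noindent\emph{Step 2: the allowed intervals.}
Let $\gamma\colon[-\iota,M+\iota]\to X$ be the local geodesic which follows an arc from $a$ to $e(0)$, then $e$, and then an arc from $e(M)$ to $b$. Let $\A$ consist of the intervals on which $\gamma$ is the unique geodesic between its endpoints. All intervals of length $\leq\pi$ are allowed, by Step 1. Define
\[
F(s)=\begin{cases}
s+\iota+2\eta&(-\iota\leq s<-\iota+2\eta),\\
s+\pi&(0\leq s<M-\pi),\\
M+\iota-\min(2\eta,\ M-2\eta-s)&(M-\pi<s<M-2\eta).
\end{cases}
\]
On each of these three intervals, $F$ is non-decreasing and $1$-Lipschitz. We claim the following.
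\begin{itemize}
\item[(a)] Let $s>-\iota$ lie in the domain of $F$. Then $[s,t]$ is allowed for $s<t<F(s)$, and $\gamma$ is not a geodesic on $[s,t]$ for $t>F(s)$.
\item[(b)] The path $\gamma$ is a geodesic on $[-\iota,2\eta]$, and $[-\iota,t]$ is allowed exactly when $t<0$.
\item[(c)] If $M-2\eta<s\leq M$, then $\gamma$ is a geodesic on $[s,M+\iota]$, and $[s,t]$ is allowed exactly when $t<M+\iota$.
\end{itemize}
Let $s=-\iota+h$ with $0\leq h<2\eta$, and let $0\leq t\leq4\eta$. A geodesic from $\gamma(s)$ to $\gamma(t)$ enters $Y$ along one of the three arcs at $a$ and then follows $e$. The three candidates, of which $\gamma$ is the first, have lengths
\[
\iota-h+t,\qquad\iota+h+t,\qquad\iota+h+4\eta-t.
\]
Comparing them gives (b) and the first case of (a). The second case of (a) follows from Lemma \ref{Y}. Now let $M-\pi<s\leq M$ and $t=M+\iota-h$ with $0\leq h<\iota$. The three candidates have lengths
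\[
\iota-h+M-s,\qquad\iota+h+M-s,\qquad\iota+h+|M-4\eta-s|.
\]
The third minus the first equals $2\bigl(h-\min(2\eta,M-2\eta-s)\bigr)$. This gives (c) and the last case of (a).

\smallskip\noindent\emph{Step 3: a class in $K(\A)$.}
Put $\rho_1=-\iota$, $\rho_2=0$ and $\rho_{i+2}=F(\rho_i)$ for $1\leq i\leq m-3$. The numbers $\rho_2,\dots,\rho_{m-2}$ are the first terms of $0,\ 2\eta,\ \pi,\ \pi+2\eta,\ 2\pi,\dots$. By the choice of $M$,
\[
(\rho_{m-4},\dots,\rho_{m-1})=\begin{cases}
(M-\pi-\eta,\ M-\pi+\eta,\ M-\eta,\ M+\iota-2\eta)&(m\text{ even}),\\
(M-\pi-\eta,\ M-3\eta,\ M-\eta,\ M+\iota-\eta)&(m\text{ odd}).
\end{cases}
\]
Put $t_0=-\iota$, $t_m=M+\iota$, and $t_i=\rho_i+i\eta/m$ for $0<i<m$. Then $t_i<\rho_{i+1}$ for $1\leq i\leq m-2$, and $t_{m-2}<M<t_{m-1}<t_m$. For $1\leq i\leq m-3$, the interval $[\rho_i,t_i]$ lies in one piece of the domain of $F$, so
\[
t_{i+1}<\rho_{i+2}\leq F(t_i)<t_{i+2}.
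\]
By (a), $[t_i,t_{i+1}]$ is allowed and $\gamma$ is not a geodesic on $[t_i,t_{i+2}]$ for these $i$. The step $[t_{m-2},t_{m-1}]$ is allowed by (c), and the first and last steps are shorter than $\pi$. By (b) and (c), $\gamma$ is a geodesic on $[t_0,t_2]$ and on $[t_{m-2},t_m]$, but both intervals are forbidden. Thus $\mathbf t=(t_0,\dots,t_m)$ is an allowed partition from which no point can be deleted.

Let $T$ be any grid containing $\mathbf t$, and let $r_0,r_1,\dots$ be its sequence. We show by induction that
\[
\rho_i\leq r_i\leq t_i\qquad(0<i<m).
\]
Clearly $\rho_1<r_1\leq t_1$, and the case $i=2$ follows from (b). Suppose the bounds hold for some $1\leq i\leq m-3$. Then (a) gives $r_{i+2}\geq F(r_i)\geq\rho_{i+2}$. Also $r_{i+2}\leq t_{i+2}$, because $[r_i,t_{i+2}]$ contains the forbidden interval $[t_i,t_{i+2}]$. This completes the induction, and (c) then gives $r_m=M+\iota$.

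It follows that $r_i\leq t_i<r_{i+1}$ for $0<i<m$. The step $[r_i,r_{i+1}]$ is allowed for $i\leq m-2$ because $r_{i+1}<r_{i+2}$, and the last step is shorter than $\pi$. So $T$ is critical of degree $m$, and $\mathbf t$ generates $H_m(K_T)\cong\Z$ by Lemma \ref{anick}. As $T$ was arbitrary, $\mathbf t$ has infinite order in $H_m(K(\A))$.

\smallskip\noindent\emph{Step 4: the cycle.}
Define $\Phi\colon MC^{M+2\iota}_*(a,b)\to K(\A)$ as follows. A chain obtained by evaluating $\gamma$ on an allowed partition is sent to that partition, and every other chain is sent to zero. If $[s,t]$ is allowed, then every smooth point between $\gamma(s)$ and $\gamma(t)$ lies on $\gamma([s,t])$. So a chain comes from an allowed partition whenever one of its non-zero faces does. It follows that $\Phi$ is a chain map.

Let $x=\gamma(t_1)$ and $y=\gamma(t_{m-1})$, and let $x'$ and $y'$ be the corresponding points on the parallel arcs. Put
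\[
z=\bigl(a,\ x-x',\ \gamma(t_2),\dots,\gamma(t_{m-2}),\ y-y',\ b\bigr).
\]
Exchanging two parallel arcs is an isometry of $X$. By Step 3, each of the four chains in $z$ therefore has length $M+2\iota$, and its only smooth points are in positions $1$ and $m-1$. The resulting faces cancel in pairs, so $z$ is a cycle. Since $\Phi(z)=\mathbf t$, it is essential.
\end{proof}

\begin{thm}\label{sharp}
Let $0<\iota<\infty$ and $0\leq\lambda\leq\iota$, and let $(n,l)$ satisfy \eqref{range2}. Then there is a compact geodesic space $X$ with $\iota_X\geq\iota$ and $l_X\geq\lambda$ such that $MH^l_n(X)$ has an element of infinite order.
\end{thm}

\begin{proof}
The pairs $(2,\iota)$ and $(4,2\iota)$ are covered by Lemma \ref{G}. The case $\lambda=\iota$ follows from Theorem \ref{sharpcat} and Proposition \ref{catinj}. So let $l>\theta_n(\iota,\lambda)$ and $\lambda<\iota$. Since $\theta_n$ is continuous in $\lambda$, we may increase $\lambda$ slightly and assume $\lambda>0$.

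Choose $n=n_1+\dots+n_k$ attaining the minimum in \eqref{theta}. We have $w(4)=2w(2)$, $w(5)=w(2)+w(3)$ and $w(6)\geq2w(3)$, so we may assume that each $n_j$ is $2$, $3$, or at least $7$. Lemma \ref{G} with $D=\iota$ and Proposition \ref{big} give compact geodesic spaces $X_j$ with $\iota_{X_j}\geq\iota$ and $l_{X_j}\geq\lambda$. They also give essential cycles $z_j\in MC^{l_j}_{n_j}(p_j,q_j)$ in $X_j$, with $l_j$ so close to $w(n_j)$ that $\sum l_j<l$.

Let $X=X_1\times\dots\times X_k$. By Lemma \ref{basic}, it satisfies $\iota_X\geq\iota$ and $l_X\geq\lambda$. Place $z_j$ in the convex slice
\[
\{(q_1,\dots,q_{j-1})\}\times X_j\times\{(p_{j+1},\dots,p_k)\}.
\]
As in the proof of Theorem \ref{sharpcat}, no junction is smooth. By Lemma \ref{concat}, $z_1*\dots*z_k$ is an essential cycle of degree $n$ and length $\sum l_j$. Multiplying the metric by $l/\sum l_j$ completes the proof.
\end{proof}

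\end{document}
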